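\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,xcolor}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mac}{Mac}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AHT}{A_{\mathrm{HT}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Dfn}[1]{\emph{\color{violet}#1}}

\title[MacNeille completions in types $B$ and $D$]{The size of the MacNeille completion of the Bruhat order in types $B$ and $D$}
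\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The MacNeille completion of the Bruhat order on the symmetric group is the lattice of alternating sign matrices. We describe the completions for the Weyl groups $B_n$ and $D_n$ in terms of ordered pairs of height functions. We then show that the completion of $B_n$ has $(3\sqrt3/4)^{2n^2}e^{O(n)}$ elements, which answers a question of McKeown in asymptotic form.

In type $D$, the points where the two functions touch carry labels, and these labels change the leading order of the count. Although $D_n$ is only half as large as $B_n$, its completion is larger than that of $B_n$ by a factor $e^{\Theta(n^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

\Dfn{Alternating sign matrices} are square matrices with entries $0,\pm1$ such that the non-zero entries of each row and each column alternate and add up to $1$. By a theorem of Zeilberger \cite{Zei96}, reproved by Kuperberg \cite{Kup96}, the number of those of order $n$ is
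\begin{equation}\label{asm}
A(n)=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}.
\end{equation}
Lascoux and Sch\"utzenberger \cite{LS96} found that these matrices can be recovered from the \Dfn{Bruhat order} alone. The \Dfn{MacNeille completion} $\Mac(P)$ of a finite poset $P$ is the smallest lattice containing $P$, and it may be realized as the set of all intersections of principal order ideals. For the symmetric group it is the lattice of alternating sign matrices. Thus every Weyl group $W$ has a canonical analogue $\Mac(W)$ of these matrices. Geometrically, $|\Mac(W)|$ is the number of distinct set-theoretic intersections of Schubert varieties in the flag variety.

Much is known about the join-irreducible elements of $\Mac(W)$. In type $B$ they were determined in \cite{LS96}, where the completion is also shown to be distributive; see Reading \cite{Rea02} and Anderson \cite{And18} for later treatments. Geck and Kim \cite{GK97} determined them for all finite Coxeter groups, and distributivity fails for $D_n$ when $n\ge4$. Recently, Gao and Xu \cite{GX26} described the completions of the parabolic quotients in type $A$, and Defant \cite{Def26} introduced a weak order on $\Mac(W)$ for arbitrary $W$.

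Far less is known about the size of the lattice. The group $B_n$ consists of the permutation matrices of order $2n$ that are invariant under a half-turn, so one might expect $\Mac(B_n)$ to consist of the \Dfn{half-turn symmetric} alternating sign matrices of order $2n$. By \cite{Kup02}, there are
\begin{equation}\label{ht}
\AHT(2n)=A(n)^2\prod_{i=0}^{n-1}\frac{3i+2}{3i+1}
\end{equation}
of these, that is, $2,10,140,5544,\ldots$. However, the sizes of $\Mac(B_n)$ are $2,10,132,4824,\ldots$, see \cite{OEIS}. McKeown \cite[Section~7, Questions~1 and~4]{McK17} asked whether his Waldspurger matrices give a concrete description of $\Mac(B_n)$, and how many elements this lattice has. We give a description by alternating sign matrices, and we determine the size up to a factor $e^{O(n)}$ (Theorem~\ref{sizeB}). The expectation above turns out to be correct to this precision.

Type $D$ is harder, because its Bruhat order involves a parity condition in addition to rank conditions. The first values $|\Mac(D_2)|=4$ and $|\Mac(D_3)|=42$ lie well below their counterparts in type $B$, as one would expect from a subgroup of index $2$. Our main result (Theorem~\ref{main}) shows that this is misleading: for large $n$, the completion of $D_n$ exceeds both $|\Mac(B_n)|$ and $\AHT(2n)$ by a factor exponential in $n^2$.

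We are not aware of earlier asymptotic results in either type, or of an earlier model in type $D$. We do not obtain exact enumeration formulas, and in type $D$ we do not determine the growth constant.

\section{Main results}\label{sec:main}

We refer to the points of $\Z^2$ as \Dfn{sites} and set $Q_n=\{0,\ldots,n\}^2$. The \Dfn{axes} consist of the sites $(p,q)\in Q_n$ with $pq=0$. A \Dfn{height function} is an integer-valued function whose values at adjacent sites differ by exactly $1$.

\begin{definition}\label{Barray}
A \Dfn{$B$-array} of order $n$ is a pair $X=(f,g)$ of height functions on $Q_n$ such that
\begin{enumerate}
\item $f(n,t)=f(t,n)=-t$ and $g(n,t)=g(t,n)=t$ for $0\le t\le n$,
\item $f=g$ on the axes, and
\item $f\le g$ everywhere.
\end{enumerate}
We write $X\le Y$ if $f_X\le f_Y$ and $g_X\le g_Y$.
\end{definition}

To see the connection with matrices, let $C(i,j)$ be the sum of the entries in the first $i$ rows and the first $j$ columns of an alternating sign matrix of order $2n$, and set
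\begin{equation}\label{H}
H(p,q)=n+p+q-2\,C(n+p,n+q),\qquad -n\le p,q\le n.
\end{equation}
This is the standard bijection onto the height functions with $H(\pm n,t)=H(t,\pm n)=\mp t$. Half-turn symmetry means $H(-p,-q)=H(p,q)$. Setting $f(p,q)=H(p,q)$ and $g(p,q)=H(p,-q)$ for $(p,q)\in Q_n$, we see that half-turn symmetric matrices correspond to the pairs satisfying (1) and (2). Moreover, $g(p,q)-f(p,q)$ is the sum of the entries in the central $2p\times2q$ submatrix. Therefore, \emph{$B$-arrays are the half-turn symmetric alternating sign matrices all of whose central submatrices have non-negative sum.}

\medskip

{\bf Labels.} A site with $f=g$ is a \Dfn{contact site}, and the common value is its height.

\begin{definition}\label{Darray}
A \Dfn{labelled array} of parity $\delta\in\Z/2\Z$ is a $B$-array together with a label $\lambda(x)\in\Z/2\Z$ at each contact site $x$, such that $\lambda(0,n)=0$, $\lambda(n,0)=\delta$, and the following rules hold.
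\begin{enumerate}
\item[(L1)] If $(p-1,q)$ and $(p,q)$ are contact sites, their labels agree.
\item[(L2)] If $(p,q-1)$ and $(p,q)$ are contact sites, their labels differ if and only if $g(p,q)<g(p,q-1)$.
\end{enumerate}
For labelled arrays of the same parity, we write $X\le Y$ if this holds for the underlying $B$-arrays and the labels agree at every site that is a contact site of both with the same height. A \Dfn{$D$-array} is a labelled array of parity $0$.
\end{definition}

This is a partial order: if $X\le Y\le Z$ and a site is a contact site of $X$ and $Z$ with the same height, then it is also a contact site of $Y$ with that height.

\begin{example}
With rows indexed by $p$ and columns by $q$, a $B$-array of order $3$ and its matrix are
$$
f=\begin{pmatrix}1&0&-1&0\\0&-1&0&-1\\1&0&-1&-2\\0&-1&-2&-3\end{pmatrix},\quad
g=\begin{pmatrix}1&0&-1&0\\0&1&0&1\\1&2&1&2\\0&1&2&3\end{pmatrix},\quad
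\left(\begin{smallmatrix}0&0&0&0&1&0\\0&1&0&0&0&0\\1&-1&0&1&0&0\\0&0&1&0&-1&1\\0&0&0&0&1&0\\0&1&0&0&0&0\end{smallmatrix}\right).
$$
The only contact site off the axes is $(1,2)$. We obtain a $D$-array by giving the label $1$ to $(0,1)$ and the label $0$ to all other contact sites.
\end{example}

\begin{theorem}\label{model}
Let $n\ge2$.
\begin{enumerate}
\item The poset of $B$-arrays of order $n$ is the MacNeille completion of $B_n$.
\item The poset of $D$-arrays of order $n$ is the MacNeille completion of $D_n$.
\end{enumerate}
\end{theorem}

The first part is close to the known descriptions of the join-irreducible elements \cite{LS96,Rea02,And18}. We prove it in full because the second part builds on the argument.

\medskip

{\bf The size of the completions.} Throughout, $\kappa=\log(3\sqrt3/4)$. By \eqref{asm} and Stirling's formula, $A(n+1)/A(n)=\binom{3n+1}{n}/\binom{2n}{n}=\Theta((27/16)^n)$. Together with \eqref{ht}, this gives
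\begin{equation}\label{asymp}
A(n)=e^{\kappa n^2+O(n)}\quad\text{and}\quad \AHT(2n)=e^{2\kappa n^2+O(n)}.
\end{equation}

\begin{theorem}\label{sizeB}
There is a constant $C$ such that $e^{-Cn}\AHT(2n)\le|\Mac(B_n)|\le\AHT(2n)$ for all $n$. In particular,
$$
|\Mac(B_n)|=\left(\frac{3\sqrt3}{4}\right)^{2n^2}e^{O(n)}.
$$
\end{theorem}

\begin{theorem}\label{main}
There is a constant $c_0>0$ such that, for all sufficiently large $n$,
$$
e^{c_0n^2}\,|\Mac(B_n)|\le|\Mac(D_n)|\le2^{n^2}\,|\Mac(B_n)|.
$$
\end{theorem}

\begin{remark}
The lower bound in Theorem~\ref{main} uses the limit shape theorem of Bufetov and Obukhov, which appeared recently in preprint form \cite{BO26a,BO26b}. It is stated as Theorem~\ref{BO} below. Theorems~\ref{model} and~\ref{sizeB} do not depend on it.
\end{remark}

{\bf Applications and future directions.} Theorems~\ref{sizeB} and~\ref{main} show that the flag variety of $SO(2n)$ has far more intersections of Schubert varieties than those of $Sp(2n)$ and $SO(2n+1)$, even though it has fewer Schubert varieties. They also say something about typical elements. One label determines all labels on a connected component of the set of contact sites. So at most $e^{c_0n^2/2}|\Mac(B_n)|$ of the $D$-arrays have fewer than $c_0n^2/(2\log2)$ components, and hence almost all $D$-arrays have $\Theta(n^2)$ components. Where these lie is one of the questions raised in Section~\ref{sec:conj}.

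\medskip

{\bf Outline of the paper.} We prove Theorem~\ref{model} in Section~\ref{sec:model} and Theorem~\ref{sizeB} in Section~\ref{sec:B}. Section~\ref{sec:sketch} explains the idea behind Theorem~\ref{main}. In Section~\ref{sec:first} we reduce that theorem to two lemmas, which are proved in Section~\ref{sec:second}.

\section{Proof of Theorem~\ref{model}}\label{sec:model}

We use the following criterion \cite{BB67}: if $P$ is a subposet of a finite lattice $L$, and every element of $L$ is both a join and a meet of elements of $P$, then $L\cong\Mac(P)$.

We view $B_n$ as the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$, and $D_n$ as the subgroup of those for which an even number of $w(1),\ldots,w(n)$ are negative. A signed permutation is identified with the $B$-array of its permutation matrix. For a $B$-array $X$, we define three functions of $(p,q)\in Q_n$ by
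$$
a_X=\frac{n-p-q-f_X}{2},\qquad b_X=\frac{n-p-q+g_X}{2},\qquad c_X=\frac{g_X-f_X}{2}.
$$
For a signed permutation $w$, it follows from \eqref{H} that
\begin{gather*}
a_w(p,q)=\#\{i>p: w(i)>q\},\qquad b_w(p,q)=\#\{i>p: w(i)<-q\},\\
c_w(p,q)=\#\{1\le i\le p:|w(i)|\le q\}.
\end{gather*}
In this notation, the Bruhat orders are as follows \cite[Theorems~8.1.8 and~8.2.8]{BB05}. In $B_n$, we have $u\le v$ if and only if $f_u\le f_v$ and $g_u\le g_v$. In $D_n$, one requires in addition that
\begin{equation}\label{parity}
c_u(p,q)=c_v(p,q)=0\ \text{ and }\ b_u(p,q)=b_v(p,q)\quad\Longrightarrow\quad b_u(0,q)\equiv b_v(0,q)\pmod 2
\end{equation}
for all $1\le p,q\le n$.

\subsection{Type $B$}
Let $X$ be a $B$-array, let $x=(p,q)\in Q_n$, and let $a,b,c$ be the values of $a_X,b_X,c_X$ at $x$. Comparing $x$ with $(n,n)$ gives $a,b\ge0$, and comparing it with the axes gives $0\le c\le\min(p,q)$. Also $a+b=n-p-q+c$. We can therefore define $v=v_{X,x}\in B_n$ by letting $v(1),\ldots,v(n)$ be
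\begin{equation}\label{v}
\underbrace{1,\ldots,c}_{c},\ \underbrace{q+b+1,\ldots,n-a}_{p-c},\ \underbrace{-(q+b),\ldots,-(q+1)}_{b},\ \underbrace{c+1,\ldots,q}_{q-c},\ \underbrace{n-a+1,\ldots,n}_{a}.
\end{equation}
The next proof is a version of Fulton's essential set argument \cite{Ful92}.

\begin{lemma}\label{below}
The arrays $v$ and $X$ agree at $x$, and $v\le X$.
\end{lemma}

\begin{proof}
We have $a_v(x)=a$ and $b_v(x)=b$, which is the first assertion. Let $H_v$ and $H_X$ be the functions \eqref{H}. They agree at the four sites $(\pm p,\pm q)$ and on the boundary of $[-n,n]^2$.

Suppose that $H_v$ has a local maximum at an interior site $(s,t)$. Then the $1$ in row $n+s$ of the permutation matrix lies to the right of column $n+t$, and the $1$ in row $n+s+1$ does not. So there is a descent between these rows. Since $v$ is increasing on each of $\{i<-p\}$, $\{|i|\le p\}$ and $\{i>p\}$, we conclude that $s=\pm p$. The inverse of $v$ has the form \eqref{v} with $p$ and $q$ exchanged, so $t=\pm q$ as well.

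Starting from an arbitrary site, follow a path on which $H_v$ increases until it reaches a local maximum or the boundary. The difference $H_X-H_v$ cannot increase along this path, and it vanishes at the end. Hence it is non-negative at the start.
\end{proof}

The $B$-arrays form a lattice under pointwise minimum and maximum. By Lemma~\ref{below}, $X$ is the join of the elements $v_{X,x}$. The involution $(f,g)\mapsto(-g,-f)$ reverses the order and sends $w$ to $-w$, so $X$ is also a meet of signed permutations. This proves Theorem~\ref{model}\,(1).

\subsection{Type $D$}
The rules (L1) and (L2) have two immediate consequences. First, a labelled array $X$ of parity $\delta$ satisfies
\begin{equation}\label{axes}
\lambda_X(p,0)=\delta,\qquad \lambda_X(0,q)\equiv b_X(0,q),\qquad\text{and hence}\qquad b_X(0,0)\equiv\delta\pmod2.
\end{equation}
Second, if a path consists of contact sites of two labelled arrays, with the same heights in both, then the difference of their labels is constant along the path. We call this \Dfn{transport}.

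A signed permutation $w$ becomes a labelled array by setting $\lambda_w(p,q)\equiv b_w(0,q)$. Indeed, if $(p,q)$ is a contact site and $q\ge1$, then the entry $\pm q$ is in a position greater than $p$. So $b_w(0,q-1)-b_w(0,q)=b_w(p,q-1)-b_w(p,q)$, which gives (L2). The parity of this array is that of the number of negative entries. By \eqref{parity} and \eqref{axes}, $D_n$ is a subposet of the poset of $D$-arrays.

The involution
\begin{equation}\label{dual}
(f,g,\lambda)\mapsto(-g,-f,\lambda+n-q)
\end{equation}
respects (L1) and (L2), reverses the order, and changes the parity from $\delta$ to $\delta+n$. It sends $w$ to $-w$, since $b_{-w}(0,q)=n-q-b_w(0,q)$. For this reason we treat both parities together.

\begin{lemma}\label{lattice}
The labelled arrays of parity $\delta$ form a lattice.
\end{lemma}

\begin{proof}
By \eqref{dual}, it suffices to construct the meet of $X$ and $Y$. Call a site a \Dfn{conflict} if it is a contact site of both arrays with the same height and different labels. By \eqref{axes}, there are no conflicts on the axes, and hence none on the boundary of $Q_n$. Let $g=\min(g_X,g_Y)$, and let $f$ be obtained from $\min(f_X,f_Y)$ by subtracting $2$ at every conflict.

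Suppose that $x$ is a conflict of height $j$, and that $\min(f_X,f_Y)$ equals $j+1$ at a neighbour $y$. Then all four functions equal $j+1$ at $y$, so $y$ is a conflict by transport. It follows that $f$ is a height function, and so $Z=(f,g)$ is a $B$-array.

If $x$ is a contact site of $Z$ of height $j$, then it is a contact site of height $j$ of at least one of $X$ and $Y$, and we copy the label from there. This is unambiguous because $x$ is not a conflict. Suppose that we copied it from $X$, and that a neighbour $y$ is a contact site of $Z$ of height $j+1$. Then $j+1\le f_X(y)\le g_X(y)\le j+1$, so the label of $y$ can be copied from $X$ too. Thus $Z$ satisfies (L1) and (L2), and $Z\le X,Y$.

Finally, let $T\le X,Y$. At a conflict of height $j$, we cannot have $f_T=j$, since $T$ would then need both labels. So $f_T\le f$ and $g_T\le g$. At a contact site of $Z$, the condition on labels is inherited from $X$ or $Y$. Hence $T\le Z$.
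\end{proof}

\begin{lemma}\label{belowD}
Let $X$ be a labelled array of parity $\delta$, and let $x=(p,q)$ with $p,q\ge1$. There is a signed permutation $w\le X$ of parity $\delta$ that agrees with $X$ at $x$, including the label if there is one.
\end{lemma}

\begin{proof}
We start from the signed permutation $v$ in \eqref{v}. It has $b$ negative entries, and $f_v\le f_X$ and $g_v\le g_X$ by Lemma~\ref{below}.

Suppose first that $c>0$, so that $v(1)=1$. If $b\equiv\delta$, let $w=v$. Otherwise, let $w$ be obtained by changing $v(1)$ to $-1$. This affects only the origin, where $b_w(0,0)=b+1\le b_X(0,0)$ by \eqref{axes}. In both cases $w$ has no contact sites off the axes, so $w\le X$.

Now suppose that $c=0$. Write $t_+=\max(t,0)$ and consider
$$
\Pi=\{(p',q')\in Q_n:(p'-p)_++(q'-q)_+\le b\}.
$$
From \eqref{v} we read off that the contact sites of $v$ are those in $\Pi$ and those on the axes, and that $b_v(p',q')=b-(p'-p)_+-(q'-q)_+$ on $\Pi$. Thus $f_v(y)=g_v(y)=g_v(x)-\|y-x\|_1$ for $y\in\Pi$.

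Choose $\sigma,\tau\in\{0,1\}$ with $\sigma\equiv\lambda_X(x)-\lambda_v(x)$ and $b+\sigma+\tau\equiv\delta$. We claim that
\begin{equation}\label{tight}
y\in\Pi\ \text{ and }\ g_X(y)=g_v(y)\quad\Longrightarrow\quad\lambda_X(y)-\lambda_v(y)\equiv\sigma.
\end{equation}
Indeed, a shortest path from $y$ to $x$ stays in $\Pi$, and $g_v$ increases at each of its steps. So $g_v=f_v\le f_X\le g_X\le g_v$ along the path, and \eqref{tight} follows by transport.

Let $w$ be obtained from $v$ by changing the sign of the first entry $q+b+1$ if $\sigma=1$, and the sign of the entry $1$ in position $p+b+1$ if $\tau=1$. Then $w$ has parity $\delta$, and its heights off the axes are those of $v$. Passing from $v$ to $w$ increases $b_v$ by $\sigma$ at the sites $(0,q')\in\Pi$ and by $\tau$ at the sites $(p',0)\in\Pi$, so by $\sigma+\tau$ at the origin. There are no other changes.

We compare with $X$ at these sites, using \eqref{axes} and \eqref{tight}. If $b_X=b_v$ at some $(0,q')\in\Pi$, then $\sigma=0$. If $b_X=b_v$ at some $(p',0)\in\Pi$, then $\delta-b\equiv\sigma$, that is, $\tau=0$. At the origin, $b_X\ge b$, the inequality is strict if $\sigma=1$, and $b_X\equiv b+\sigma+\tau$. Hence $b_X(0,0)\ge b+\sigma+\tau$. Altogether, $f_w\le f_X$ and $g_w\le g_X$.

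At the sites of $\Pi$ off the axes, we have $\lambda_w=\lambda_v+\sigma$. By \eqref{tight}, this equals $\lambda_X$ whenever the heights of $w$ and $X$ agree, in particular at $x$. On the axes, equal heights imply equal labels by \eqref{axes}. So $w\le X$.
\end{proof}

Let $Y$ be the join of all signed permutations $w\le X$ of parity $\delta$. Then $Y\le X$, and $Y$ agrees with $X$ off the axes by Lemma~\ref{belowD}. This forces $Y=X$. To see this, let $y\ne(0,0)$ be a site on the axes and let $x$ be its neighbour off the axes. If $x$ is not a contact site, the height of $y$ is $f(x)+1$. Otherwise there are two possible heights, and by \eqref{axes} and (L1) or (L2) they lead to different labels at $x$. The height of the origin is then determined by its neighbours and the parity of $b_X(0,0)$.

Thus every labelled array is a join of signed permutations of the same parity. By \eqref{dual}, it is also a meet of such. Taking $\delta=0$ proves Theorem~\ref{model}\,(2). \qed

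\section{Proof of Theorem~\ref{sizeB}}\label{sec:B}

The upper bound follows from Theorem~\ref{model}. For the lower bound, we separate $f$ and $g$ by the height function $\phi$ that has values in $\{0,1\}$ and satisfies $\phi(n,0)=0$. All entries of arrays of order $n$ are congruent to $\phi$ modulo $2$.

A \Dfn{domain} is the union of a finite, edge-connected set of unit squares with corners in $\Z^2$. For a domain $D$, let $\PP_D$ be the uniform distribution on the height functions on $D$ that equal $\phi$ on the boundary. For $z\in(\Z+\frac12)^2$, let $\Lambda_r(z)=z+(-r,r)^2$. A \Dfn{circuit} is a simple closed path of adjacent sites. We need three known facts, all of which also hold with $1-\phi$ in place of $\phi$.

\begin{enumerate}
\item[(F1)] Under the uniform distribution on height functions with given boundary values, increasing events are positively correlated. The distribution is stochastically increasing in the boundary values (among those of the same parity). Both statements remain true if we impose $h\ge\phi$. These are the inequalities of \cite{FKG71,Hol74}, which apply because minima and maxima of height functions of the same parity are height functions.
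\item[(F2)] For height functions $h,h'\equiv\phi$, let $h\downarrow h'$ and $h\uparrow h'$ be obtained by rounding $(h+h')/2$ down and up, respectively, to the parity of $\phi$. These are height functions, and any two finite sets of height functions satisfy $|\mathcal A|\,|\mathcal B|\le|\mathcal A\downarrow\mathcal B|\,|\mathcal A\uparrow\mathcal B|$. This is the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL19} (see also \cite{HKS21}), applied to the integer vectors $(h-n-p-q)/2$, whose increments in $p$ and $q$ are $0$ or $-1$.
\item[(F3)] There are constants $c_1,r_0,C>0$ such that the following holds for every domain $D$. If $r\ge r_0$ and $\Lambda_{2r}(z)\subseteq D$, then with $\PP_D$-probability at least $c_1$ there is a circuit in $\Lambda_{2r}(z)$ that surrounds $\Lambda_r(z)$ and on which $h\ge2$. Moreover, $h(x)$ has variance at most $C\log(2+\dist(x,\partial D))$. This is due to Duminil-Copin, Karrila, Manolescu and Oulamara \cite[Theorem~1.4 and Corollary~1.5]{DKMO24}.
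\end{enumerate}

By (F1), $h$ dominates $-h$ under $\PP_D$, and $2-h$ dominates $h$. So $h(x)$ has mean in $[0,1]$, and $\PP_D(h(x)\ge0)\ge\frac12$. By (F2), the law of $h(x)$ is log-concave on an arithmetic progression. Log-concave laws have exponential tails on the scale of their standard deviation, so (F3) gives, with a new constant $C$,
\begin{equation}\label{tail}
\PP_D(h(x)\le-t)\le C\exp\left(-\frac{t}{C\sqrt{\log(2+\dist(x,\partial D))}}\right).
\end{equation}

The next estimate is the analogue of a bound of Deuschel \cite{Deu96} for the Gaussian free field.

\begin{prop}\label{wall}
For $S=[0,n]^2$, we have $\PP_S(h\ge0\text{ everywhere})\ge e^{-O(n)}$.
\end{prop}

\begin{proof}
We first show that, if $r$ is large and $4r\le\dist_\infty(z,\partial S)\le11r$ with $z\in S$, then
\begin{equation}\label{box}
\PP_S(h\ge0\text{ on }\Lambda_r(z))\ge e^{-O(\sqrt r)}.
\end{equation}
Let $k=\lceil r^{1/4}\rceil$, $d=\lfloor r/(4k)\rfloor$ and $R_j=3r-4dj$. For $0\le j\le k$, let $u_j$ be the minimum of $\PP_D(h\ge-2j\text{ on }\Lambda_r(z))$ over all domains $D$ with $\Lambda_{R_j}(z)\subseteq D\subseteq S$. The sites of $\Lambda_r(z)$ are within distance $O(r)$ of $\partial D$. So \eqref{tail} and a union bound give $u_k\ge\frac12$ for large $r$.

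Let $j<k$ and $\Lambda_{R_j}(z)\subseteq D\subseteq S$. Cover the boundary of $\Lambda_{R_j-2d}(z)$ by $O(k)$ boxes $\Lambda_d(z_i)$ centred on this boundary. By (F3) and (F1), with probability at least $e^{-O(k)}$ every $\Lambda_d(z_i)$ is surrounded by a circuit in $\Lambda_{2d}(z_i)$ on which $h\ge2$. These circuits avoid $\Lambda_{R_{j+1}}(z)$, and every curve from $z$ to infinity crosses one of them. So their union contains a circuit in $\Lambda_{R_j}(z)$ that surrounds $\Lambda_{R_{j+1}}(z)$ and on which $h\ge2$.

Condition on the outermost circuit with these properties, and on the values on and outside it. In the enclosed domain $D'$, the function $h$ is then uniformly distributed, with boundary values at least $\phi+2$. By (F1), $h-2$ dominates a sample from $\PP_{D'}$. Hence $u_j\ge e^{-O(k)}u_{j+1}$. It follows that $u_0\ge e^{-O(k^2)}$, which proves \eqref{box}.

Now fix a large power of two $r_1$. For each power of two $r\ge r_1$, the sites at distance between $5r$ and $10r$ from $\partial S$ are covered by $O(n/r)$ boxes to which \eqref{box} applies. There remain $O(n)$ sites, each of which satisfies $h\ge0$ with probability at least $\frac12$. By (F1), the probability in question is at least
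$$
2^{-O(n)}\prod_{r}e^{-O(n/\sqrt r)}=e^{-O(n)}.\qedhere
$$
\end{proof}

For a function $\gamma$ on the axes, let $F_\gamma$ and $G_\gamma$ be the sets of height functions $f$ and $g$ that satisfy Definition~\ref{Barray}\,(1) and equal $\gamma$ on the axes. Then $\AHT(2n)=\sum_\gamma|F_\gamma||G_\gamma|$, and the sum has at most $4^n$ non-zero terms. Since $-F_\gamma=G_{-\gamma}$, (F2) gives
$$
|F_\gamma||G_\gamma|=|G_{-\gamma}||G_\gamma|\le|G_{-\phi}||G_\phi|=|F_\phi||G_\phi|.
$$
Hence $|F_\phi||G_\phi|\ge4^{-n}\AHT(2n)$. Set
$$
\Omega_n=\{(f,g)\in F_\phi\times G_\phi: f\le\phi\le g\}.
$$
The boundary values of $g\in G_\phi$ are at least $\phi$. So, by (F1) and Proposition~\ref{wall}, a fraction $e^{-O(n)}$ of $G_\phi$ satisfies $g\ge0$, or equivalently $g\ge\phi$. The same argument applies to $1-f$. Therefore
\begin{equation}\label{Omega}
|\Omega_n|\ge e^{-O(n)}\AHT(2n).
\end{equation}
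As $\Omega_n$ consists of $B$-arrays, Theorem~\ref{sizeB} follows. \qed

\section{Sketch of the proof of Theorem~\ref{main}}\label{sec:sketch}

The upper bound holds because, by \eqref{axes}, only the labels at the $n^2$ sites off the axes can be chosen. The lower bound has three ingredients.

\medskip

{\bf Two functions that ignore each other.} By Lieb's theorem, one height function has at most about $(4/3)^{3/2}$ choices per site. For two of them, this amounts to $(4/3)^{24}<997$ choices per eight sites.

\medskip

{\bf Two functions that stay close.} Keeping $f$ and $g$ close restricts the heights, but it creates many small components of contact sites, each with a free label. We show that the second effect is the stronger one: there are at least $1019$ choices per eight sites.

\medskip

{\bf Where to keep them close.} In most of $Q_n$, the boundary values force $f$ and $g$ apart. Near the origin, however, both functions are nearly flat. We can therefore flatten them on a square of side about $\varepsilon n$ and refill this square in the second way.

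\section{First part of the proof of Theorem~\ref{main}}\label{sec:first}

We call a site \Dfn{even} or \Dfn{odd} according to the parity of the entries of an array at that site. The two lemmas we need are as follows.

\begin{lemma}\label{flat}
For every $\eta>0$ there is an $\varepsilon\in(0,\frac12)$ such that, for large $n$ and $m=\lfloor\varepsilon n\rfloor$, at least half of the pairs $(f,g)\in\Omega_n$ satisfy $|f|,|g|\le\eta m$ on $Q_m$.
\end{lemma}

\begin{lemma}\label{contact}
Let $X$ be a $D$-array, and let $S$ be a square of $M\times M$ sites on which $(f,g)$ equals $(-1,1)$ at the odd sites and $(0,2)$ at the even sites. Then at least $1019^{M^2/8}e^{-O(M)}$ $D$-arrays agree with $X$ outside $S$.
\end{lemma}

Let $N(m)$ be the number of height functions on $Q_m$ with a given value at the origin. Lieb's theorem \cite{Lie67} states that
$$
\log N(m)=\tfrac32\,m^2\log\tfrac43+o(m^2);
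$$
see \cite{BKW73} for the passage from periodic to free boundary conditions, and \cite{DKKMT22} for a rigorous treatment of the Bethe ansatz. Since $(4/3)^{24}=996.6\ldots$, we have $N(m)^2\le997^{m^2/8}$ for large $m$.

\medskip

{\bf Flattening.} Apply Lemma~\ref{flat} with $\eta=10^{-3}$, and set $m'=m-\lceil\eta m\rceil-2$. The height functions
$$
\psi^+(y)=\min_{x\in Q_{m'}}\bigl(\phi(x)+\|y-x\|_1\bigr),\qquad
\psi^-(y)=\max_{x\in Q_{m'}}\bigl(\phi(x)-\|y-x\|_1\bigr)
$$
satisfy $\psi^-\le\phi\le\psi^+$, with equality on $Q_{m'}$. Let $(f,g)$ be one of the pairs in Lemma~\ref{flat}. For $y\notin Q_m$, we have, in the $\ell^1$-distance,
$$
|f(y)|,|g(y)|\le\eta m+\dist(y,Q_m)\le\dist(y,Q_{m'})-2,
$$
and so $f(y)\ge\psi^-(y)$ and $g(y)\le\psi^+(y)$. Thus $(\max(f,\psi^-),\min(g,\psi^+))$ lies in $\Omega_n$, agrees with $(f,g)$ outside $Q_m$, and equals $(\phi,\phi)$ on $Q_{m'}$. This map is at most $N(m)^2$-to-one. Hence at least
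\begin{equation}\label{flatcount}
\tfrac12\,|\Omega_n|\,997^{-m^2/8}
\end{equation}
pairs in $\Omega_n$ equal $(\phi,\phi)$ on $Q_{m'}$.

\medskip

{\bf Passing to type $D$.} To such a pair $(f,g)$ we assign a $B$-array $(\tilde f,\tilde g)$ of order $n+1$. For $p,q\ge1$, we set
$$
\tilde f(p,q)=f(p-1,q-1)-1,\qquad\tilde g(p,q)=g(p-1,q-1)+1,
$$
and we give the sites $(p,0)$ and $(0,q)$ the heights $\phi(p-1,0)$ and $\phi(0,q-1)$. The origin receives the height $\phi(0,0)\pm1$, with the sign chosen such that $b(0,0)$ is even. There are no contact sites off the axes, so \eqref{axes} turns this into a $D$-array.

This $D$-array satisfies the hypothesis of Lemma~\ref{contact} with $S=Q_{m'}+(1,1)$, and different pairs give arrays that differ outside $S$. Combining the lemma with \eqref{asymp}, \eqref{Omega} and \eqref{flatcount}, we obtain
$$
\log|\Mac(D_{n+1})|\ge2\kappa n^2+\frac{\varepsilon^2n^2}{8}\Bigl((1-\eta)^2\log1019-\log997\Bigr)-O(n).
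$$
The expression in parentheses is positive, since $\log997/\log1019<0.997<(1-\eta)^2$. On the other hand, $\log|\Mac(B_{n+1})|=2\kappa n^2+O(n)$. This proves Theorem~\ref{main}, subject to the two lemmas.

\section{Proofs of Lemmas~\ref{flat} and~\ref{contact}}\label{sec:second}

\subsection{Proof of Lemma~\ref{flat}}
To state the limit shape theorem, let
$$
K(s)=\frac{\sqrt3}{2\pi(1+2\cosh s)},\qquad
\ell(s)=\frac{\sqrt3}{4\pi\cosh(s/2)\,(2\cosh(s/2)+\sqrt3)}.
$$
For $\beta>0$, let $\zeta_\beta$ be the bounded function on $\mathbb R$ with $\zeta_\beta(s)=1+\int_{-\beta}^{\beta}K(s-t)\zeta_\beta(t)\,dt$, and set
$$
P(\beta,v)=\int_{-\beta}^{\beta}\ell(s+iv)\,\zeta_\beta(s)\,ds,\qquad|v|<\pi.
$$
In \cite{BO26a}, $1+P$ is written as a quotient of the Fredholm determinants of two operators. These differ by an operator of rank one, which gives the integral above.

\begin{theorem}[{Bufetov and Obukhov \cite[Theorem~1.1]{BO26a}, \cite{BO26b}}]\label{BO}
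There is a function $\mathfrak c$ on $[0,1]^2$ with the following property. For every $\eta>0$ there is an $\alpha>0$ such that, for large $N$, the corner sums of a uniformly random alternating sign matrix of order $N$ satisfy
$$
\PP\Bigl(\max_{i,j}\bigl|C(i,j)/N-\mathfrak c(i/N,j/N)\bigr|>\eta\Bigr)\le e^{-\alpha N^2}.
$$
We have $\mathfrak c(1-x,y)=y-\mathfrak c(x,y)$ and $\mathfrak c(x,1-y)=x-\mathfrak c(x,y)$. If $0<x,y<\frac12$ and $x^2+y^2-xy-x-y+\frac14<0$, then $\mathfrak c(x,y)$ is the value of
$$
\Phi(\beta,\theta)=xP\left(\beta,\theta-\tfrac{2\pi}3\right)+yP\left(\beta,\theta+\tfrac{2\pi}3\right)+(x+y-1)P(\beta,\theta)
$$
at its unique stationary point in the region $\beta>0$, $|\theta|<\pi/3$.
\end{theorem}

Being a limit of rescaled corner sums, $\mathfrak c$ is Lipschitz. We set
$$
\mathfrak h(\xi,\xi')=4\,\mathfrak c\left(\tfrac{1-\xi}2,\tfrac{1-\xi'}2\right)+\xi+\xi'-1,\qquad0\le\xi,\xi'\le1,
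$$
and note that $\mathfrak h(0,0)=0$. We proceed in three steps.

\medskip

{\bf The limit shape of $\Omega_n$.} Two pairs $(f,g),(f',g')\in\Omega_n$ define an alternating sign matrix of order $2n$, by letting $H(-p,-q)$, $H(-p,q)$, $H(p,q)$, $H(p,-q)$ be the values of $f,g,f',g'$ at $(p,q)$. By \eqref{asymp} and \eqref{Omega}, we obtain a fraction $e^{-O(n)}$ of all matrices in this way. The exceptional probability in Theorem~\ref{BO} is of smaller order. So, for a uniformly random element of $\Omega_n$,
\begin{equation}\label{lln}
\max_{(p,q)\in Q_n}\Bigl(\bigl|g(p,q)/n-\mathfrak h(p/n,q/n)\bigr|+\bigl|f(p,q)/n+\mathfrak h(p/n,q/n)\bigr|\Bigr)\longrightarrow0
\end{equation}
in probability. In particular, $\mathfrak h\ge0$.

\medskip

{\bf Monotonicity.} Let $0<t<n$ be even, and compare $g(p+t,q)$ with $g(p,q)$ on the rectangle $[0,n-t]\times[0,n]$. Given their boundary values, both functions are uniformly distributed among the height functions that are at least $\phi$. Every possible boundary value of the first function is at least every possible boundary value of the second at the same site. Indeed, they agree for $q=0$, and on the other three sides we have
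$$
g(t,q)\ge\phi(0,q),\qquad g(p+t,n)=p+t\ge p,\qquad g(n,q)=q\ge g(n-t,q).
$$
The last inequality holds because $g(n-t,0)=0$. By (F1), the first function dominates the second. So \eqref{lln} shows that $\mathfrak h$ is weakly increasing in $\xi$, and by symmetry also in $\xi'$.

In view of \eqref{lln}, it now suffices to prove that
\begin{equation}\label{diag}
\mathfrak h(\varepsilon,\varepsilon)=o(\varepsilon)\qquad\text{as }\varepsilon\to0.
\end{equation}

{\bf The diagonal.} Let $\rho(s)=3/(4\pi\cosh(3s/2))$. We use the classical integral
$$
\int_{\mathbb R}\frac{e^{i\omega s}\,ds}{2\cosh s+2\cos\vartheta}=\frac{\pi\sinh(\vartheta\omega)}{\sin\vartheta\,\sinh(\pi\omega)},\qquad0<\vartheta<\pi,
$$
and the decomposition $4\pi\ell(s)=1/\cosh(s/2)-2/(2\cosh(s/2)+\sqrt3)$. With $t=\pi\omega/3$, they give the Fourier transforms
$$
\widehat K=\frac{\sinh t}{\sinh3t},\qquad\widehat\ell=\frac{\tanh t}{2\sinh3t},\qquad\widehat\rho=\frac1{2\cosh t}.
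$$
So $K$, $\ell$ and $\rho$ have integrals $\frac13$, $\frac16$ and $\frac12$, and $2\cosh(2t)\,\widehat\ell=(1-\widehat K)\widehat\rho$. Since $\ell$ is analytic and decays exponentially in the strip $|\operatorname{Im}s|<\pi$, the last identity means that
\begin{equation}\label{conv}
\ell\left(s+\tfrac{2\pi i}3\right)+\ell\left(s-\tfrac{2\pi i}3\right)=\rho(s)-(K*\rho)(s).
\end{equation}
The Neumann series shows that $1\le\zeta_\beta\le\frac32$, and that $\zeta_\beta\to\frac32$ pointwise as $\beta\to\infty$. Hence, for fixed $v$, the function $P(\beta,v)$ is bounded and tends to $\frac32\cdot\frac16=\frac14$. Multiplying \eqref{conv} by $\zeta_\beta$ and integrating over $[-\beta,\beta]$, we find
$$
P\left(\beta,\tfrac{2\pi}3\right)+P\left(\beta,-\tfrac{2\pi}3\right)=\int_{-\beta}^\beta\rho\,\zeta_\beta-\int_{\mathbb R}\rho\,(\zeta_\beta-1)=\frac12-J(\beta),
\quad\text{where}\quad J(\beta)=\int_{|s|>\beta}\rho\,\zeta_\beta.
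$$

Now take $x=y=(1-\varepsilon)/2$ with $\varepsilon$ small. Since $P$ is even in $v$, the function $\Phi$ is even in $\theta$. Its unique stationary point therefore has the form $(\beta,0)$, with $\beta$ depending on $\varepsilon$. Substituting, we obtain
$$
\mathfrak h(\varepsilon,\varepsilon)=-2J(\beta)+\varepsilon\bigl(1+2J(\beta)-4P(\beta,0)\bigr).
$$
As $\mathfrak h\ge0$, this forces $J(\beta)=O(\varepsilon)$. But $J(\beta)\ge\int_{|s|>\beta}\rho$, so $\beta\to\infty$ as $\varepsilon\to0$. The coefficient of $\varepsilon$ then tends to $0$, and \eqref{diag} follows. \qed

\subsection{Proof of Lemma~\ref{contact}}
The \Dfn{state} of a site is the pair $(f,g)$, together with the label if there is one. States at adjacent sites are \Dfn{compatible} if both coordinates differ by $1$ and the rules (L1) and (L2) hold. At even sites, we use the five states
$$
\sL=(-2,0),\qquad\sU=(0,2),\qquad\sO=(-2,2),\qquad\sE_0=(0,0)_0,\qquad\sE_1=(0,0)_1,
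$$
where subscripts are labels. At an odd site $x$, we use the state $(-1,1)$, which is compatible with all five, and six \Dfn{excited} states. The table lists the states that each of these admits at the neighbours of $x$.
$$
\begin{array}{c|ccc}
\text{state at }x&x\pm(1,0)&x-(0,1)&x+(0,1)\\\hline
(1,1)_\lambda&\sU,\ \sE_\lambda&\sU,\ \sE_\lambda&\sU,\ \sE_{\lambda+1}\\
(-1,-1)_\lambda&\sL,\ \sE_\lambda&\sL,\ \sE_{\lambda+1}&\sL,\ \sE_\lambda\\
(-1,3)&\sU,\ \sO&\sU,\ \sO&\sU,\ \sO\\
(-3,1)&\sL,\ \sO&\sL,\ \sO&\sL,\ \sO
\end{array}
$$
Given the states of the four neighbours, let $T_x$ be the number of compatible excited states at $x$. By the table, $T_x=3$ if all four neighbours are $\sL$ or all are $\sU$, $T_x=2$ if all are $\sO$, and $T_x\le1$ otherwise. In particular,
\begin{equation}\label{log}
\log_2(1+T_x)\ge T_x-\mathbf 1_{T_x\ge2}.
\end{equation}

{\bf Blocks.} Fix an odd site $o$. The \Dfn{centres} are the sites in $o+\Z(2,2)+\Z(2,-2)$, and a \Dfn{block} consists of the four neighbours of a centre. The blocks partition the even sites, and there is one block for every eight sites. The remaining odd sites are of two kinds. A site that differs from a centre by $(1,\pm1)$ has two neighbours in each of two blocks. A site that differs from a centre by $(2,0)$ has its neighbours in four different blocks. Per block, there are two sites of the first kind and one of the second.

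Call a block \Dfn{free} if all neighbours of its sites lie in $S$, and call an odd site free if its four neighbours lie in free blocks. The number $k$ of free blocks is $M^2/8-O(M)$. There are $2k-O(M)$ free sites of the first kind and $k-O(M)$ of the second.

Assign arbitrary states to the sites of the free blocks, then compatible states to the free odd sites, and leave $X$ unchanged elsewhere. The result is a $D$-array, because the other odd sites adjacent to free blocks are in the state $(-1,1)$. The number of arrays obtained in this way is
$$
Z=\sum\ \prod_{x\text{ free}}(1+T_x),
$$
where the sum is over all assignments of states to the free blocks.

We choose these assignments at random, independently for each block, with probability proportional to $1+T_x$, where $x$ is the centre of the block. The normalizing constant is $5^4+6\cdot2^4=721$. By Jensen's inequality,
\begin{equation}\label{jensen}
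\log_2Z\ge k\log_2721+\sum_{x\text{ free, not a centre}}\mathbb E\log_2(1+T_x).
\end{equation}

{\bf Marginals.} A site of a block is in a given state with probability $(125+8j)/721$, where $j$ is the number of excited states of the centre that admit this state. The numerator is $149$ for $\sL$ and $\sU$, and $141$ for $\sO$, $\sE_0$ and $\sE_1$.

Similarly, two non-opposite sites of a block are in given states with probability $(25+4j)/721$, where $j$ is the number of excited states that admit both. The numerator is
\begin{itemize}
\item $37$ for $(\sL,\sL)$ and $(\sU,\sU)$, and $33$ for $(\sO,\sO)$;
\item $29$ if one state is $\sL$ or $\sU$ and the other is $\sO$, $\sE_0$ or $\sE_1$;
\item $29$ for each pair $(\sE_\lambda,\sE_\mu)$.
\end{itemize}
In the last case, the neighbour of the centre in direction $\pm(1,0)$ fixes the label of the excited state. Exactly one of $(1,1)$ and $(-1,-1)$ then admits the other neighbour.

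Let $x$ be of the first kind. Its two neighbours in a block are non-opposite. They are both admitted by $(-1,3)$ or by $(-3,1)$ with probability $(37+33+2\cdot29)/721=128/721$ each. For each of the other four excited states, the probability is $(37+3\cdot29)/721=124/721$. Since the two blocks are independent, \eqref{log} gives
$$
\mathbb E\log_2(1+T_x)\ge\frac{2\cdot128^2+4\cdot124^2-2\cdot37^2-33^2}{721^2}=\frac{90445}{519841}>0.1739.
$$
If $x$ is of the second kind, its four neighbours are independent, and each is admitted by a given excited state with probability $(149+141)/721=290/721$. So
$$
\mathbb E\log_2(1+T_x)\ge\frac{6\cdot290^4-2\cdot149^4-141^4}{721^4}>0.1519.
$$
By \eqref{jensen}, we conclude that $Z\ge(721\cdot2^{0.4997})^ke^{-O(M)}$. Since $721\cdot2^{0.4997}=1019.4\ldots$, the lemma follows, and with it Theorem~\ref{main}. \qed

\section{A conjecture on the finer asymptotics}\label{sec:conj}

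Our results leave two gaps. In type $B$, Theorem~\ref{sizeB} bounds the cost of the condition $f\le g$ from above, but it does not show that this cost is really exponential in $n$. We expect that it is, because the condition has many opportunities to fail next to the axes. In type $D$, the proof of Theorem~\ref{main} exhibits many arrays in which $f$ and $g$ stay close near the origin, but it does not show that typical arrays look like this.

\begin{conj}
The following holds.
\begin{enumerate}
\item The sequence $\frac1n\log\bigl(\AHT(2n)/|\Mac(B_n)|\bigr)$ converges to a positive limit.
\item The sequence $\frac1{n^2}\log|\Mac(D_n)|$ converges.
\item There is an $\varepsilon>0$ such that a uniformly random $D$-array of order $n$ satisfies $g-f=o(n)$ on $Q_{\lfloor\varepsilon n\rfloor}$ with probability tending to $1$.
\end{enumerate}
\end{conj}

By Theorems~\ref{sizeB} and~\ref{main}, every limit point of the sequence in (2) is strictly larger than $2\log(3\sqrt3/4)$.

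\end{document}
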